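\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\nil}{\varnothing}

\begin{document}

\title{Independent molecule numbers in far-from-equilibrium chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The steady state of a mass-action reaction network is Poissonian exactly when the network is complex balanced. We ask when, more generally, the numbers of the different molecules are statistically independent. For all networks whose stoichiometric coefficients are at most two, we give a finite algebraic criterion, valid at arbitrary rate constants, and list the distributions that can occur. For bimolecular networks without catalysis we solve the criterion completely; if such a network is reversible and its species interact, independence alone forces Poisson statistics and complex balance. Both results are sharp. In particular, we exhibit a weakly reversible trimolecular network for which the rate constants giving independence do not form a semialgebraic set. This answers a question of Pascual-Escudero and Hoessly in the negative.
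\end{abstract}

\maketitle

Much of our exact knowledge of driven systems comes from models whose steady state factorizes. Queueing networks~\cite{kelly} and the zero-range process~\cite{spitzer} can carry currents and violate detailed balance, yet their parts are as independent as the components of an ideal gas. Such models are usually discovered by guessing the steady state and checking the guess. The converse problem, to find every system in a natural class that behaves in this way, is harder, because the factors are unknown functions. Here we solve it for a broad class of chemical reaction networks, and we show that just outside this class no algebraic solution exists.

Chemical networks are of special interest because many molecules in a cell are present in small numbers, and independence means that the noise in one species reveals nothing about the simultaneous noise in another~\cite{levine}. One kind of factorization is well understood. Lubensky~\cite{lubensky} found that a mass-action network has a Poisson steady-state distribution (SSD) if and only if it is complex balanced, as is every weakly reversible network of deficiency zero~\cite{horn}. Anderson, Craciun, and Kurtz~\cite{ack} independently proved sufficiency, and Cappelletti and Wiuf~\cite{cw} gave a precise form of the converse. Product SSDs with non-Poisson factors have since been found in autocatalytic networks~\cite{hm}, by decomposing networks~\cite{hoessly}, and by translating them~\cite{hong}; these works give sufficient conditions. Pascual-Escudero and Hoessly~\cite{peh} obtained necessary and sufficient conditions for certain mass-conserving networks and noted that a general characterization was lacking. They asked whether, for every weakly reversible network, the rate constants that give a product SSD form a \textit{semialgebraic} set, that is, one described by finitely many polynomial equations and inequalities. Their question presupposed that such networks always have an SSD, which has recently been proved~\cite{recurrence}.

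Below, we first replace complex balance by a finite condition that is necessary and sufficient for independence whenever no stoichiometric coefficient exceeds two. We then solve this condition for bimolecular networks without catalysis. Apart from species whose only fate is to decay, independent species in these networks must be Poisson, so that complex balance follows from a much weaker hypothesis than in Refs.~\cite{lubensky,cw}. Finally, we show by example that neither result extends to trimolecular reactions, and that the answer to the question of Ref.~\cite{peh} is no.

Let us fix the notation. A network has species $\A_1,\ldots,\A_n$ and finitely many reactions $y\to y'$ between \textit{complexes}, which we identify with their vectors of stoichiometric coefficients; $\nil$ is the empty complex. When the molecule numbers are $\bm$, the reaction $y\to y'$ fires at rate $\kappa_{y\to y'}\,\bm!/(\bm-y)!$. Powers and factorials of vectors denote products over components. A network is \textit{bimolecular} if no complex has more than two molecules, and \textit{noncatalytic} if no species appears on both sides of a reaction. It is \textit{reversible} if it contains the reverse of each of its reactions, and \textit{weakly reversible} if each reaction lies on a directed cycle of complexes.

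In terms of the generating function $\mathcal G(\bz)=\sum_{\bm}P(\bm)\bz^{\bm}$, the chemical master equation takes the standard form~\cite{gardiner} $\partial_t\mathcal G=H\mathcal G$, with
\begin{equation}
H=\sum_{y\to y'}\kappa_{y\to y'}\,(\bz^{y'}-\bz^{y})\,\partial_{\bz}^{\,y}\;.
\label{eq:H}
\end{equation}
By a \textit{product SSD} we mean a stationary probability distribution $P(\bm)=\prod_j\pi_j(m_j)$ that is positive for all $\bm$ and has finite moments of all orders. If there are conservation laws, this is a grand canonical state, and its restriction to each set of values of the conserved quantities is again stationary. We assume throughout that every species is increased by some reaction and decreased by some reaction. (A species that changes in only one direction rules out a product SSD. One that never changes may be given the reactions $\nil\rightleftarrows\A_j$ without affecting whether a product SSD exists.)

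Let $G_j$ be the generating function of $\pi_j$. Dividing $H\mathcal G=0$ by $\mathcal G=\prod_jG_j(z_j)$ gives
\begin{equation}
\sum_{y\to y'}\kappa_{y\to y'}\,(\bz^{y'}-\bz^{y})\,\Phi_y=0\;,
\label{eq:balance}
\end{equation}
where $\Phi_y=\prod_j G_j^{(y_j)}(z_j)/G_j(z_j)$. For Poisson factors with means $\bzeta$ we have $\Phi_y=\bzeta^y$. Setting the coefficient of each monomial $\bz^y$ to zero then gives
\begin{equation}
\sum_{y'}\kappa_{y'\to y}\,\bzeta^{y'}=\bzeta^{y}\sum_{y'}\kappa_{y\to y'}
\quad\text{for all }y\;.
\label{eq:cb}
\end{equation}
A network is \textit{complex balanced} if Eq.~\ref{eq:cb} has a positive solution, so this is the criterion of Ref.~\cite{lubensky}.

We will twice use the following observation. With the other variables held fixed, Eq.~\ref{eq:balance} is a linear differential equation for $G_j$ with polynomial coefficients. Suppose that $G_j=Ce^{\zeta z}+C'e^{\zeta'z}$ with $C\neq0$, $\zeta>0$, and $\zeta'\ne\zeta$. Distinct exponentials are linearly independent over the polynomials, so $e^{\zeta z}$ solves the equation by itself. We may therefore replace $\pi_j$ by a Poisson distribution, leave the other factors alone, and still have a product SSD.

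Now consider a network in which no stoichiometric coefficient exceeds two; the total number of molecules in a complex is unrestricted. Then $\Phi_y$ is a product of factors $u_j=G_j'/G_j$, for $y_j=1$, and $w_j=G_j''/G_j$, for $y_j=2$. Our task is to find which functions $u_j$ and $w_j$ can occur.

Single out a species $\A$, drop its index, and set all the other variables equal to 1 in Eq.~\ref{eq:balance}. What remains is the steady-state equation of a one-species network,
\begin{equation}
\begin{aligned}
2\A&\xrightarrow{a}\nil\,, & \A&\xrightarrow{b}\nil\,, & \nil&\xrightarrow{c}\A\,,\\
2\A&\xrightarrow{a'}\A\,, & \A&\xrightarrow{b'}2\A\,, & \nil&\xrightarrow{c'}2\A\,.
\end{aligned}
\label{eq:one}
\end{equation}
Each effective rate constant is a sum of $\kappa$'s multiplied by factorial moments of the other species. It is positive exactly when some reaction changes the coefficient of $\A$ in the way shown. After division by $1-z$, the equation reads
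\begin{equation}
MG\equiv\alpha G''+\beta G'-\gamma G=0\;,
\label{eq:M}
\end{equation}
with $\alpha=a+(a+a')z$, $\beta=b-b'z$, and $\gamma=c+c'+c'z$. For the coefficients $p_m=m!\,\pi(m)$ it gives
\begin{multline}
a\,p_{m+2}+[(a+a')m+b]\,p_{m+1}\\
=(b'm+c+c')\,p_m+c'm\,p_{m-1}\;.
\label{eq:rec}
\end{multline}
The case $m=0$ shows that $a+b$ and $c+c'$ are both positive or both zero. If both vanish, then $a'G''=b'G'$ with $a',b'>0$, so $G=Ce^{b'z/a'}+C'$. This is a Poisson distribution with the weight of $m=0$ altered, and we replace it by a true Poisson distribution as described above. For the remaining species, $a+b>0$ and $c+c'>0$.

If $\alpha\equiv0$, then $u=\gamma/\beta$, and $G(1)$ is finite only if $b>b'$. If $\alpha\not\equiv0$, Eq.~\ref{eq:rec} gives $p_{m+1}\le K(p_m+p_{m-1})$ for $m\geq1$ and some constant $K$. Thus $p_m$ grows at most geometrically, and $G$ is an entire function of exponential type.

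The key step is to see what happens when $\alpha\not\equiv0$ and $G$ also obeys a first-order equation
\begin{equation}
r_1G'+r_0G=0\;,
\label{eq:first}
\end{equation}
with polynomials $r_0$ and $r_1$ not both zero. Then $r_1\not\equiv0$, and each zero of $G$, being a pole of $G'/G$, is a zero of $r_1$. By Hadamard's factorization theorem, $G=Q(z)e^{\zeta z}$ with $Q$ a polynomial, of degree $d$, say. Since all Taylor coefficients of $G$ are positive, $Q$ is real with positive leading coefficient, and $\zeta>0$. Put $\alpha_1=a+a'$ and $\xi=z+a/\alpha_1$, so that $\alpha=\alpha_1\xi$ and $\beta=\beta_*-b'\xi$ with $\beta_*\ge0$. Substitute $G$ into Eq.~\ref{eq:M}. The terms of degree $d+1$ give $\alpha_1\zeta^2-b'\zeta-c'=0$, whence $\omega\equiv2\alpha_1\zeta-b'>0$. The terms of degree $d$ fix the remaining constant, leaving
\begin{equation*}
\alpha_1\xi Q''+(\beta_*+\omega\xi)Q'-\omega d\,Q=0\;.
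\end{equation*}
This is Laguerre's equation. For $Q=\sum_kq_k\xi^k$ it says that
\begin{equation}
\omega(d-k)\,q_k=(k+1)(\alpha_1k+\beta_*)\,q_{k+1}\;.
\label{eq:q}
\end{equation}
Descending from $q_d>0$, we find that $q_k>0$ for $1\le k\le d$ and that $q_0\ge0$. Hence $Q$ also has nonnegative coefficients as a polynomial in $z$. Its zeros are all simple: at $\xi=0$ because $q_1>0$, and elsewhere because Eq.~\ref{eq:M} is regular there. It follows that $d\le\deg r_1$.

We can now return to Eq.~\ref{eq:balance}. For fixed values of the other variables it has the form $LG=0$, where $L=l_2\partial^2+l_1\partial+l_0$ and the polynomials $l_i$ have degree at most two. Still assuming $\alpha\not\equiv0$, form the combination
\begin{equation*}
\alpha L-l_2M=(\alpha l_1-\beta l_2)\,\partial+(\alpha l_0+\gamma l_2)\;.
\end{equation*}
It annihilates $G$, and its coefficients have degree at most three. There are two possibilities. If it is nonzero for some values of the other variables, then $G=Qe^{\zeta z}$ with $d\le3$. If it always vanishes, then Eq.~\ref{eq:balance} remains true when $u$ is replaced by an \textit{arbitrary number} and $w$ by $(\gamma-\beta u)/\alpha$. We apply this argument to one species after another, counting the $u_j$ that have already been freed among the fixed variables. Every species is thereby assigned one of three types:
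\begin{enumerate}
\item[(I)] $u=\gamma/\beta$ and $w=u^2+u'$, where $b>b'$ and $c+c'>0$.
\item[(II)] $u=\zeta+Q'/Q$ and $w=u^2+u'$, where $\zeta>0$ and $Q$ is a polynomial of degree at most three with nonnegative coefficients and $Q(0)>0$.
\item[(III)] $u$ is a free variable and $w=(\gamma-\beta u)/\alpha$, where $a+a'$, $a+b$, and $c+c'$ are positive.
\end{enumerate}
In (I) and (III) it is understood that the constants $a,\ldots,c'$ are nonnegative.

Conversely, each type is realized by a positive distribution with finite moments. For type~I, $u$ has nonnegative Taylor coefficients, $u(0)>0$, and the radius of convergence exceeds 1, so we may take $G=\exp\int_1^z u$. For type~II we take $G\propto Qe^{\zeta z}$. For type~III, all states of the network~(\ref{eq:one}) communicate, except that when $a'=b=b'=c=0$ they split into two classes according to parity. Removal is quadratic in $m$ and production is at most linear. The Foster--Lyapunov criterion~\cite{mt}, with test function $2^m$, then gives an SSD with finite moments on each class, and we mix the two if there are two. If Eq.~\ref{eq:balance} holds for free $u$, it holds in particular for the function $u=G'/G$ of this distribution.

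We have thus reached our first result. \textit{A network whose stoichiometric coefficients are at most two has a product SSD if and only if its species can be assigned types I, II, or III, with suitable constants, in such a way that Eq.~\ref{eq:balance} holds as an identity between rational functions of $\bz$ and the free $u_j$.}

Complex balance is the special case in which every $u_j$ is constant. Type~I also includes the negative binomial ($c'=0$) and Hermite ($b'=0$) distributions. Type~III consists of the confluent hypergeometric and Bessel laws familiar from one-species problems~\cite{gardiner,hwx}. Once denominators are cleared, the criterion is a finite system of polynomial equations and inequalities in the $\kappa$'s and at most six constants per species. By the Tarski--Seidenberg theorem~\cite{bcr}, the rate constants that give a product SSD therefore form a semialgebraic set, and a description of this set can be computed from the list of reactions. Note also that if no coefficient exceeds one, only $b$ and $c$ can be nonzero in~(\ref{eq:one}), and independence is equivalent to complex balance.

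For noncatalytic bimolecular networks we can go further and dispose of the constants altogether. Call a species $\A$ a \textit{sink} if it is consumed only by the reactions $\A\to\nil$ or $2\A\to\nil$. We will show that a species that is not a sink must be Poisson.

Without catalysis, $a'=b'=0$ for every species. Each $G_j$ is then entire, being either of exponential type or the exponential of a polynomial, and Eq.~\ref{eq:balance} holds for all positive $\bz$. Written as an equation for the factor $G$ of $\A$, it becomes
\begin{multline}
\big[\,Y_2\partial^2+(Y_1-\Lambda z)\partial+X_2z^2+X_1z+X_0\\
-az^2\partial^2\,\big]\,G=0\;.
\label{eq:slice}
\end{multline}
The coefficients depend only on the other variables:
\begin{align*}
Y_2&=\sum\kappa_{2\A\to y'}\,\bz^{y'}\,,\\
Y_1&=\sum\kappa_{\A\to y'}\,\bz^{y'}+\sum\kappa_{\A+\B\to y'}\,u_\B\,\bz^{y'}\,,\\
\Lambda&=\sum\kappa_{\A\to y'}+\sum\kappa_{\A+\B\to y'}\,z_\B u_\B\,,\\
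X_2&=\sum\kappa_{y\to2\A}\,\Phi_y\,,\quad
X_1=\sum\kappa_{y\to\A+y''}\,\Phi_y\,\bz^{y''}\,.
\end{align*}
Here the sums run over all reactions of the form indicated, $\B$ is a species other than $\A$, and $y''$ does not contain $\A$. The remaining terms are collected in $X_0$. All the coefficients except $X_0$ are nonnegative for positive $\bz$.

Suppose first that $\A$ is not a sink and that $a>0$. Set all the other variables equal to $t$, and let $t\to\infty$. The quantity $z_\B u_\B$ is the mean of the distribution proportional to $\pi_\B(m)t^m$, so it diverges. Because $\A$ is not a sink, at least one of $Y_2$, $Y_1$, and $\Lambda$ therefore diverges. Divide Eq.~\ref{eq:slice} by the largest absolute value of the six $t$-dependent coefficients, and pass to a convergent subsequence. The last term drops out, and we obtain a nonzero operator
\begin{equation*}
\bar L=\bar Y_2\partial^2+(\bar Y_1-\bar\Lambda z)\partial+\bar X_2z^2+\bar X_1z+\bar X_0
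\end{equation*}
with $\bar LG=0$. The constants $\bar Y_2$, $\bar Y_1$, and $\bar\Lambda$ are nonnegative. They are not all zero, since multiplication by a nonzero polynomial cannot annihilate $G$.

Consider the first-order operator $a(1+z)\bar L-\bar Y_2M$. If it vanishes, then $\bar Y_2>0$, and setting $z=-1$ gives $b=c=0$. In this case every reaction conserves the parity of $\A$, and $aG''=c'G$. Thus $G=Ce^{\zeta z}+C'e^{-\zeta z}$ with $C>0$, which is a Poisson distribution with its even and odd parts reweighted. As before, we may replace it by a true Poisson distribution.

If the operator does not vanish, we have an equation of the form~(\ref{eq:first}), and $G=Qe^{\zeta z}$. Now $\xi=z+1$, and the $q_k$ are nonnegative by Eq.~\ref{eq:q}. The sum $\sigma$ of the zeros of $Q(z)$ therefore satisfies $\sigma\le-d$. At large $z$,
\begin{align*}
u&=\zeta+d/z+\sigma/z^2+O(z^{-3})\;,\\
w&=\zeta^2+2\zeta d/z+O(z^{-2})\;.
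\end{align*}
The coefficient of $1/z$ in the equation $\bar LG/G=0$ gives
\begin{equation*}
2\zeta d\,\bar Y_2+d\,\bar Y_1-\sigma\bar\Lambda=0\;.
\end{equation*}
The left side is strictly positive unless $d=0$. Hence $\A$ is Poisson.

It remains to treat the species with $a=0$. At this stage, every species $\B$ that is not a sink has $u_\B=\zeta_\B+\eta_\B z_\B$, with $\zeta_\B>0$ and $\eta_\B\ge0$, and $\eta_\B=0$ if $2\B$ is a reactant. Sinks do not contribute factors $u$ or $w$ to $Y_1$, $\Lambda$, $X_1$, or $X_2$, which are thus polynomials with nonnegative coefficients. Suppose that $\A$ is not a sink and has $\eta_\A>0$. Then $a=Y_2=0$, and the coefficients of $z^2$ and $z$ in Eq.~\ref{eq:slice}, divided by $G$, give
\begin{equation*}
X_2=\eta_\A\Lambda\;,\qquad \eta_\A Y_1+X_1=\zeta_\A\Lambda\;.
\end{equation*}
The degree of $X_2$ in $z_\B$ is at most that of $u_\B$. If $\A+\B$ were a reactant, the degree of $\Lambda$ in $z_\B$ would exceed that of $u_\B$. So there is no such reactant, and $\Lambda$ is constant. By the second equation and the positivity of the coefficients, $Y_1$ is constant as well. But then $\A$ reacts only to $\nil$ and is a sink, a contradiction. Thus $\eta_\A=0$, and all species other than sinks are Poisson.

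The rest follows directly from Eq.~\ref{eq:balance}. It now consists of the terms $\kappa_{y\to y'}\bzeta^y(\bz^{y'}-\bz^y)$, for reactants $y$ that contain no sink, plus functions of the individual sink variables. A complex $\A+\B$, with $\A$ a sink and $\B\neq\A$, can only be a product. It would contribute a positive multiple of $z_\A z_\B$ that nothing could cancel, so it does not occur. Define the \textit{core} as the network obtained by erasing the sinks from all complexes. Setting the sink variables to 1 shows that the core satisfies Eq.~\ref{eq:cb}.

Conversely, suppose that no such mixed complex occurs and that the core is complex balanced at $\bzeta$. Give the core species Poisson factors. For each reaction $y\to k\A$ that produces a sink, write $z_\A^k-\bz^y=(1-\bz^y)+(z_\A^k-1)$. The first pieces, together with the reactions that involve no sinks, cancel by complex balance. The second pieces, together with the decay reactions, form a network~(\ref{eq:one}) for each sink, with $c=\sum_y\kappa_{y\to\A}\bzeta^y$ and $c'=\sum_y\kappa_{y\to2\A}\bzeta^y$. Choosing its SSD as the factor of $\A$ solves Eq.~\ref{eq:balance}. (This direction is a chemical version of Burke's theorem for queues in series~\cite{kelly}.)

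These arguments establish our second result. \textit{A noncatalytic bimolecular network has a product SSD if and only if its core is complex balanced and no complex contains a sink together with a different species. In any product SSD of such a network, each species that is not a sink is Poisson, up to a reweighting of even and odd numbers when all reactions conserve its parity.}

Many networks have no sinks at all. This is true of every network that lacks the empty complex, and of every reversible network in which each species shares a reaction with some other species. For noncatalytic bimolecular networks of these kinds, having a product SSD, having a Poisson SSD, and being complex balanced are all equivalent. The same holds when a noncatalytic bimolecular network is copied onto each site of a finite periodic lattice and every species hops symmetrically between sites, since a species that hops is not a sink. A product SSD that is the same at every site must then be Poisson. The hopping terms cancel in Eq.~\ref{eq:balance}, so the single-site network must be complex balanced.

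When a bimolecular network conserves a positive mass, our assumption of finite moments costs nothing. Let $\prod_jf_j(m_j)$ be any positive stationary solution of the master equation, normalizable or not. Choose a reaction that decreases $\A$, by $k$ molecules, taking its reactant to be $2\A$ if that complex reacts. Consider the states that agree with the product of this reaction in all species but $\A$. At these states, the gain from this one reaction cannot exceed the total loss, and both rates have the same degree in $m_\A$. Hence $f_\A(m+k)\le Kf_\A(m)$ at large $m$. The factors grow at most geometrically, and a small enough fugacity conjugate to the mass turns the solution into a product SSD.

We now examine how far the hypotheses can be relaxed. Catalysis cannot be allowed in the second result. Take the cycle $\nil\to\A\to\A+\B\to\nil$, with rate constants $k_1,k_2,k_3$, together with $\nil\to2\A$ and $2\A\to\nil$, with rate constants $k_4,k_5$. If $u_\B=k_2/k_3$, the variable $z_\B$ drops out of Eq.~\ref{eq:balance}, which reduces to Eq.~\ref{eq:M} with $(a,b,c,c')=(k_5,k_2,k_1,k_4)$ and $a'=b'=0$. The species are thus independent, with $\A$ of type~III. Although $\A$ is not a sink, it is Poisson only if $k_4/k_5=(k_1/k_2)^2$.

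Nor can trimolecular complexes be allowed. Start from the network $\nil\rightleftarrows\A$, $\nil\rightleftarrows2\A$, with operator $H_\A$ and with rates chosen so that its SSD $G$ is not Poisson. Replace each reaction $y\to y'$ by the pair $y\to y'+\B$ and $y+\B\to y'$, both with the original rate constant. The result,
\begin{equation*}
\A\rightleftarrows\B\rightleftarrows2\A\;,\qquad \A+\B\rightleftarrows\nil\rightleftarrows2\A+\B\;,
\end{equation*}
is reversible and noncatalytic and has no sinks. Writing $v$ for $z_\B$, we find $H(Ge^{v-1})=(1+v)e^{v-1}H_\A G=0$. The species are independent, but $\A$ is not Poisson.

Finally, a single stoichiometric coefficient of three is enough to destroy the algebraic character of the problem. Table~\ref{tab} defines a two-species network whose rate constants are positive, affine functions of two parameters $0<s<1$ and $0<x<1$. No complex has more than three molecules. The paths
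\begin{gather*}
\nil\to\A\to2\A\to3\A\to\A\to\nil\;,\qquad \A\to\B\to\nil\;,\\
\nil\to\A+\B\to\A\to2\A+\B\to2\A
\end{gather*}
show that the network is weakly reversible and that all states communicate. There is therefore only one SSD, and our notion of product form agrees with that of Ref.~\cite{peh}. (The argument below makes no assumption about the moments of $\B$.)

\begin{table}
\caption{\label{tab}A weakly reversible network with a transcendental condition for independence. Each row in the upper part describes up to two reactions, $y\to y'$ and $y\to y'+\B$; a dash marks a reaction that is absent.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$y\to y'$ & $\kappa_{y\to y'}$ & $\kappa_{y\to y'+\B}$\\
\hline
$\nil\to\A$ & $4x$ & $4x$\\
$\A\to\nil$ & $2+5s/2-2x$ & $2+3s/2-2x$\\
$\A\to2\A$ & $14x$ & $2x$\\
$2\A\to\nil$ & $(1+s)/2$ & $(1+s)/2$\\
$2\A\to\A$ & $7/2-x$ & $7/2+s-x$\\
$2\A\to3\A$ & $4x$ & --\\
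$3\A\to\A$ & $1/2$ & $1/2$\\
$3\A\to2\A$ & -- & $1$\\
\hline
$\B\to\nil$ & $s+3x$ & \\
$\A+\B\to\A$ & $2+s+7x$ & \\
$2\A+\B\to2\A$ & $1+2x$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

The rates are built from the Kummer operator $\mathcal K=z\partial^2+(s-2xz)\partial-2x$. Define $S$ by $SG=\mathcal K[(z+\tfrac12)G]$. Explicitly,
\begin{align*}
S={}&(z^2+\tfrac z2)\partial^2+\big[\tfrac s2+(2+s-x)z-2xz^2\big]\partial\\
&+s-x-4xz\;,\\
\partial S={}&(z^2+\tfrac z2)\partial^3+\big[\tfrac{1+s}2+(4+s-x)z-2xz^2\big]\partial^2\\
&+\big[2(1+s-x)-8xz\big]\partial-4x\;.
\end{align*}
Their difference is $(\partial-1)S=T_+-T_0$, where
\begin{align*}
T_+={}&(z^2+\tfrac z2)\partial^3+\big[\tfrac{1+s}2+(\tfrac72+s-x)z\big]\partial^2\\
&+\big[2+\tfrac{3s}2-2x+2xz^2\big]\partial+4xz\;,\\
T_0={}&(1+2x)z^2\partial^2+(2+s+7x)z\partial+s+3x\;.
\end{align*}
In the upper part of the table, the sums of the two columns are the rate constants of the one-species operator $2(1-z)\partial S$, and the last column lists the coefficients of $T_+$. The lower part lists those of $T_0$. Equation~\ref{eq:H} thus becomes
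\begin{equation}
H=2(1-z)\,\partial S+(v-1)(T_+-T_0\,\partial_v)\;.
\label{eq:Hex}
\end{equation}

The number of $\A$ molecules evolves autonomously. Its chain is irreducible, with cubic removal and at most quadratic production, so it has a unique, positive SSD with finite moments. The generating function $G$ of this SSD obeys $\partial SG=0$; that is, $SG$ equals a constant $C$. By Eq.~\ref{eq:Hex}, the product $G(z)G_\B(v)$ is stationary if and only if $G_\B\,T_+G=G_\B'\,T_0G$. Since the variables separate, this means that $G_\B'/G_\B$ is a constant $\eta$ and that $T_+G=\eta T_0G$, or
\begin{equation*}
-C=(\partial-1)SG=(\eta-1)\,T_0G\;.
\end{equation*}
Every Taylor coefficient of $T_0G$ is positive, so this equation holds precisely when $\eta=1$ and $C=0$. The species are therefore independent if and only if $C=0$.

To find $C$, let $F=(z+\tfrac12)G$, so that $\mathcal KF=C$. Because $\mathcal K1=-2x$, the function $F+C/(2x)$ is annihilated by $\mathcal K$. Up to a factor, the only power series with this property is ${}_1F_1(1;s;2xz)$. Hence
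\begin{equation*}
F(z)=\lambda\,{}_1F_1(1;s;2xz)-C/(2x)\;,
\end{equation*}
with $\lambda\neq0$ since $F$ is not constant. But $G$ is analytic in the unit disk, so $F(-\tfrac12)=0$. It follows that $C=2x\lambda\,{}_1F_1(1;s;-x)$. Kummer's transformation~\cite{dlmf}, ${}_1F_1(1;s;-x)=e^{-x}{}_1F_1(s-1;s;x)$, then turns the condition $C=0$ into
\begin{equation}
(1-s)\sum_{k=1}^{\infty}\frac{x^k}{k!\,(k-1+s)}=1\;.
\label{eq:curve}
\end{equation}

For each $0<s<1$, the left side of Eq.~\ref{eq:curve} increases from zero to infinity with $x$ and has a positive derivative. The equation thus has a unique positive root $x(s)$, which is real analytic in $s$. The first term of the sum gives $x(s)<s/(1-s)$, so the root lies in the allowed range $x<1$ whenever $s<\tfrac12$. Suppose that the rate constants giving a product SSD formed a semialgebraic set. Then so would the graph of $x(s)$ over $0<s<\tfrac12$. This graph has empty interior, so some nonzero polynomial would satisfy $R(s,x(s))=0$ there and, by analyticity, for all $0<s<1$. After dividing out powers of $1-s$, we may assume that $R(1,x)\not\equiv0$.

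We now use the standard fact that algebraic functions cannot grow logarithmically. For $s\ge\tfrac12$, the sum in Eq.~\ref{eq:curve} lies between $(e^x-1-x)/x$ and $2e^x$. As $s\to1$, the upper bound forces $x(s)\to\infty$, and the lower bound then gives $(1-s)\,x(s)^N\to0$ for every $N$. Consequently $R(1,x(s))\to0$ while $x(s)\to\infty$, which is impossible for a nonzero polynomial.

This contradiction proves our third result. \textit{The weakly reversible network of Table~\ref{tab} has independent species exactly on the transcendental curve~(\ref{eq:curve}). The set of all rate constants for which this network has a product SSD is not semialgebraic.}

To summarize, the characterization of Poisson steady states by complex balance extends to a characterization of all product steady states, for every network with stoichiometric coefficients of at most two. The unknown factors reduce to a few constants per species, and the condition on the rates is algebraic. In noncatalytic bimolecular networks nothing new appears except at the sinks. With coefficients of three, no finite set of polynomial conditions can serve as a criterion, even for two species and a weakly reversible topology. We have not classified these higher-order networks. Nor have we treated distributions that factorize only for particular values of the conserved quantities, a separate problem that is already subtle in the Poisson case~\cite{cw}.

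These results bear on the interpretation of molecular noise. In a reversible network of interacting species, built from ordinary binding and conversion steps, the statistics of the individual species and their mutual dependence are not separate matters. If complex balance fails, no choice of single-species distributions can reproduce the steady state. Conversely, if a model has independent species and one of them is not Poisson (beyond a reweighting of parity), then that species must be a sink, or the model must contain a catalytic step or a complex of three or more molecules.

They also say something about equilibrium-like behavior in general. An ideal mixture has two signatures, independent components and Poisson statistics, and one might have expected a driven system to keep the first far more easily than the second. For the simplest reactions, it cannot. The two come apart only in the presence of sinks, catalysis, or higher-order complexes. In the last case, whether the components are independent can depend on a relation among the rates that no amount of algebra will reveal.

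\end{document}
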